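\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}

\title{Modular knots, branched covers, and the Cohen--Lenstra law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modular knots are analogues of prime numbers, and the first homology of the double branched cover of a knot is the analogue of the class group of a quadratic field. We prove a Cohen--Lenstra law for these groups. As a modular knot varies in order of word length, their Sylow subgroups at odd primes are asymptotically independent, and are distributed like the cokernels of large random symmetric matrices. For instance, the proportion of tricolorable modular knots tends to $1-\prod_{i\ge1}(1-3^{1-2i})=0.36099\ldots$. The main step is a delocalization theorem for Fox colorings.
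\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In his address ``\emph{Knots and dynamics}'' \cite{Ghy}, Ghys studied the closed geodesics of the modular surface as knots in $S^3$. He showed that these \emph{modular knots} are the Lorenz knots of Birman--Williams \cite{BW}, and that the Rademacher symbol measures their linking with a trefoil. Matsusaka--Ueki \cite{MU} carried the latter result over to triangle groups, and discussed the laws by which modular knots are distributed like prime numbers. In this article, we determine the distribution of their ``class groups''.

Let us recall the setting. Each primitive hyperbolic conjugacy class $\gamma$ of $\mathrm{PSL}_2\Z$ is represented by a unique primitive cyclic word in
$\mathsf L=\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)$ and
$\mathsf R=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$.
It defines a closed orbit $C_\gamma$ of the geodesic flow on $\SL_2\Z\backslash\SL_2\mathbb R$, the complement of a trefoil in $S^3$. Let $\mathcal P_n$ be the set of classes of word length $n$, so that $\#\mathcal P_n\sim2^n/n$. Let $\Sigma_\gamma$ be the double cover of $S^3$ branched along $C_\gamma$, and put
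\[H(\gamma)=H_1(\Sigma_\gamma;\Z).\]
This is a finite group of odd order, and its order is the determinant of the knot.

In arithmetic topology \cite{Mor}, $\Sigma_\gamma$ corresponds to a quadratic field ramified at one prime, and $H(\gamma)$ to its class group. Cohen--Lenstra \cite{CL} predict that class groups are distributed like cokernels of random matrices. Since $H(\gamma)$ carries a symmetric linking form, the appropriate matrices here are symmetric. Our main result is that this prediction holds for modular knots.

\begin{thmx}\label{A}
Let $P$ be a finite set of odd primes, and let $G$ be a finite abelian group whose order is a product of primes in $P$. Let $H(\gamma)_P$ denote the product of the Sylow subgroups of $H(\gamma)$ at the primes in $P$. Then
\[
\lim_{n\to\infty}\frac{\#\{\gamma\in\mathcal P_n\mid H(\gamma)_P\cong G\}}{\#\mathcal P_n}
=\frac{s(G)}{|G|\,|\Aut G|}\prod_{\ell\in P}\prod_{i\ge1}(1-\ell^{1-2i}),
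\]
where $s(G)$ is the number of perfect symmetric bilinear pairings $G\times G\to\mathbb Q/\Z$.
\end{thmx}

In particular, an odd prime $\ell$ divides the determinant of a modular knot with limiting probability $1-\prod_{i\ge1}(1-\ell^{1-2i})$, independently for different $\ell$. Moreover, for every abelian group $G$ of odd order, a positive proportion of modular knots are the branch locus of a cover of $S^3$ with Galois group $G\rtimes\{\pm1\}$.

Most of the proof is devoted to the following fact. The knot $C_\gamma$ is the closure of a Lorenz braid on $n$ strands. A \emph{site} is a pair of adjacent endpoints of this braid which are reached from different ears of the template.

\begin{thmx}\label{B}
Let $q>1$ be odd and $\delta>0$. The following holds for all but $o(\#\mathcal P_n)$ classes $\gamma\in\mathcal P_n$. For all but $\delta n^2$ pairs of sites, every nonconstant Fox $q$-coloring $x$ of the diagram cut open at these two sites satisfies
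\[\Bigl|\sum_{\text{sites }(i,i+1)}\cos\frac{2\pi(x_i-x_{i+1})}{q}\Bigr|\le\delta n,\]
where $x_i$ is the color arriving at the $i$-th endpoint. In particular, this holds for every nonconstant coloring of $C_\gamma$ itself.
\end{thmx}

Let us compare with earlier work. The linking numbers of modular knots are now well understood \cite{Ghy,DIT,MU,Sim,Mat}. Sarnak and Mozzochi \cite{Sar,Moz} found the distribution of the linking number with the trefoil, and Ueki \cite{Uek1,Uek2} proved the Chebotarev law of Mazur and McMullen \cite{McM}. These distribution theorems concern the image of a varying knot in a \emph{fixed} group, which is accessible through trace formulas or transfer operators. Theorem \ref{A} concerns the group of the varying knot itself.

The limit law in Theorem \ref{A} is known for random symmetric matrices and random graphs \cite{CKLPW,Woo,Mes}. It also arises for random Heegaard splittings \cite{DT,SW}, where one first lets a random walk equidistribute in a fixed genus, and only then lets the genus grow. No such iterated limit is available for modular knots: the braid has $n$ strands and is determined by only $n$ bits. In this respect the problem resembles the Cohen--Lenstra problem for function fields over a fixed finite field \cite{EVW,LL}, although our method is unrelated to homological stability.

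The idea of the proof is as follows. The strands that pass through a given long subword form a permutation braid, which can be resampled while the rest of the knot is kept. The colorings of the rest form an isotropic subspace. From this we deduce that a coloring which is constant at one typical place has very few color changes almost anywhere. So sparse a coloring could only be carried by long chains of repeated subwords, and a random word has no such chains. This leads to Theorem \ref{B}. We then add or remove crossings at a bounded number of random sites. The law of the knot is asymptotically preserved, while Theorem \ref{B} shows that a presentation matrix of $H(\gamma)$ acquires a random symmetric block.

The article is organized as follows. Section \ref{s2} sets up colorings and resampling. Section \ref{s3} proves two estimates for random permutation braids. Sections \ref{s4} and \ref{s5} prove Theorems \ref{B} and \ref{A}, respectively. Section \ref{s6} contains remarks and further problems.

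\section{Lorenz braids and colorings}\label{s2}

In this section, we attach a colored permutation braid to each subword of a cyclic word, and explain how to resample it. Colors are elements of $\Z/q\Z$ with $q$ odd.

\subsection{Permutation braids}\label{s21}

Put $\rho_\xi(\zeta)=2\xi-\zeta$. In a Fox coloring, a strand of color $\zeta$ takes the color $\rho_\xi(\zeta)$ after passing under a strand of color $\xi$. The \emph{permutation braid} of $\sigma\in S_k$ joins the input $i$ to the output $\sigma(i)$. The strands $i<i'$ cross only if $\sigma(i)>\sigma(i')$, and then once, with $i$ over $i'$. Input colors $v$ determine output colors $y=B_\sigma v$.

A generator acts on two adjacent entries by $(\xi,\zeta)\mapsto(2\xi-\zeta,\xi)$. It has determinant $1$, and both it and its inverse add the same amount $\pm(\xi-\zeta)$ to the two entries. Hence every braid preserves
\[\alt(x)=\sum_i(-1)^ix_i,\qquad \omega(x,x')=\sum_{i<j}(-1)^{i+j}(x_ix'_j-x_jx'_i),\]
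as well as the product $\rho_{x_1}\cdots\rho_{x_k}$. The use of such a form for colorings of tangles goes back to Dymara, Januszkiewicz and Przytycki; see \cite{Prz}. Over a field, the restriction of $\omega$ to any $j$ coordinates has rank at least $j-1$. Braids commute with \emph{affine maps}, by which we mean maps $\zeta\mapsto\pm\zeta+\xi$ applied to all entries.

A \emph{change} of a vector is a pair of adjacent unequal entries, that is, a place where a generator acts nontrivially. Colored permutation braids have two symmetries. Conjugation by the half twist reverses the order of the inputs and of the outputs. Rotation of the diagram by $\pi$ does the same, and also exchanges inputs with outputs. Both carry changes to changes, preserve $\omega$ up to sign, and permute $S_k$.

Divide the inputs into consecutive blocks. The strands of a block $Z$ form a permutation braid. Color it by $v|_Z$, and let $y_i^Z$ be the resulting output color of the strand ending at $i$. Then
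\begin{equation}\label{block}
y_i=\rho_{y_{j_1}}\cdots\rho_{y_{j_r}}(y_i^Z),
\end{equation}
where $j_1<\dots<j_r$ are the outputs greater than $i$ that come from earlier blocks. Indeed, later blocks have no effect on these strands, and we may perform the crossings among the earlier blocks and those inside $Z$ first.

\begin{lemma}\label{layers}
Suppose that $v$ is constant on each block, except possibly one block $Z$, and that $y$ is constant on an interval meeting every block. If there is no exception, then $v$ is constant. Otherwise, call the strands before $Z$ \emph{upper} and those after $Z$ \emph{lower}. Then $v$ is constant on the upper strands and on the lower strands. Moreover, $y$ is constant on an interval $J$ of outputs in each of the following cases.
\begin{enumerate}
\item $J$ contains only upper strands, or only lower strands.
\item $J$ contains no strand of $Z$, and $y$ is constant on a subinterval containing an upper and a lower strand.
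\item $J$ contains one strand of $Z$, with such a subinterval on each side of it.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y=0$ on the given interval. If the blocks before a constant block have all outputs $0$, then by \eqref{block} its outputs are $\pm$ its input color, which must be $0$. This settles the case without exception, and shows that all upper strands have color $0$. By the half twist symmetry, $v$ is constant on the lower strands, which we now regard as one block.

If $J$ has no strand of $Z$, then by \eqref{block} its lower strands have colors $\pm\xi$ for a single $\xi$, with a single sign if $J$ has no upper strand. This gives (1) and (2). In case (3), $y$ vanishes on both sides by (2). If the strand of $Z$ has output color $\zeta$, the lower strands on its left have colors $\pm2\zeta$. Hence $\zeta=0$.
\end{proof}

\subsection{The braid of a subword}

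Write $0,1$ for $\mathsf L,\mathsf R$, and let $w\in\{0,1\}^{\Z/n\Z}$ be primitive. A \emph{point} $s\in\Z/n\Z$ has the future $w_sw_{s+1}\cdots$ and the past $w_{s-1}w_{s-2}\cdots$. We place the points at the positions $1,\dots,n$ in the lexicographic order of their futures. For a word $u$, the points whose future begins with $u$ form an interval $[u]$.

The map $s\mapsto s+1$ becomes a permutation $\pi\in S_n$, increasing on $[0]$ and on $[1]$. Its permutation braid is the \emph{Lorenz braid}, whose closure is the modular knot of $w$, up to a convention on mirror images \cite[Section 3.5]{Ghy}. Let $\epsilon_i$ be the letter preceding the point at position $i$. The sequence $\epsilon$ determines $\pi$, and every binary sequence for which $\pi$ is an $n$-cycle comes from a unique primitive cyclic word. This is the bijection of Gessel--Reutenauer \cite{GR}, also known as the Burrows--Wheeler transform. The sites are the pairs $(i,i+1)$ with $\epsilon_i\ne\epsilon_{i+1}$.

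\begin{definition}
A \emph{coloring} is a pair $x=(x^+,x^-)$ with $x^-=B_\pi x^+$. Its entries are the colors leaving and arriving at each point. A \emph{jump} is a point where $x^+\neq x^-$. The coloring is \emph{constant} if $x^+$ is constant.

For a word $u$, let $\sigma(u)$ be the permutation whose inputs are the points of $[u]$ ordered by their pasts, and whose outputs are these points ordered by their futures. Put $y[u]=x^-|_{[u]}$ and $v[u]=B_{\sigma(u)}^{-1}y[u]$. We say that $u$ is \emph{flat} if $y[u]$, or equivalently $v[u]$, is constant.
\end{definition}

Colorings without jumps are the Fox colorings of the knot. For each $h$, the inputs of $\sigma(u)$ fall into consecutive blocks according to the word $z$ formed by the $h$ preceding letters.

\begin{lemma}\label{nest}
If $x^+$ is nonconstant on $[0u]$ or on $[1u]$, then $u$ is not flat. If there is no jump in $[zu]$ for $1\le|z|\le h$, then for $|z|=h$ the restriction of $v[u]$ to the block $z$ is an affine image of $v[zu]$.
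\end{lemma}

\begin{proof}
By \eqref{block} for $\pi$, the vector $y[u]$ is obtained by shuffling $x^+|_{[0u]}$ over an affine image of $x^+|_{[1u]}$. The braid $\sigma(u)$ is $\sigma(0u)\times\sigma(1u)$ followed by the same shuffle. Both assertions follow.
\end{proof}

Thus, away from jumps, left extensions of $u$ correspond to blocks of $v[u]$, just as right extensions correspond to blocks of $y[u]$.

\begin{lemma}\label{fill}
Let $u$ be a nonflat word with $|u|\le m$, and suppose that every word of length at most $m+1$ containing $u$ occurs in $w$. Then $u$ is a subword of a word $g$ of length $m$ such that $g$ is nonflat or $[g]$ contains a jump.
\end{lemma}

\begin{proof}
Let $|u|<m$. If $[0u]$ or $[1u]$ contains a jump, extend that word to the right. Otherwise one of $0u$, $1u$, $u0$ is nonflat by Lemmas \ref{layers} and \ref{nest}, and we repeat.
\end{proof}

\subsection{Resampling}

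Fix an integer $T$. We say that a word $u'$ is \emph{behind} $u$ if, for some $z$ with $1\le|z|\le T$, one of $u'$ and $zu$ is a prefix of the other.

Suppose that $u$ is not behind itself. Then the intervals $[zu]$ with $0\le|z|\le T$ are disjoint. The \emph{class} of $w$ consists of the primitive cyclic words obtained by permuting the entries of $\epsilon$ inside each $[zu]$ with $|z|<T$. Let $\sigma$ be obtained from $\sigma(u)$ by removing the crossings inside the blocks $z$ with $|z|=T$, and put $v=B_\sigma^{-1}y[u]$. Put $k=\#[u]$, and let $r$ be the number of inputs lying in such blocks of size at least two. The vectors $v$ and $v[u]$ differ in at most $r$ entries, and are constant on the same unions of blocks.

For a prime $\ell$, the \emph{defect} of a subspace $\Lambda\subset\F_\ell^k\oplus\F_\ell^k$ is the rank on $\Lambda$ of the form $\omega(v,v')-\omega(y,y')$.

\begin{lemma}\label{resample}
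\begin{enumerate}
\item The intervals $[zu]$ with $|z|\le T$ occupy the same positions throughout a class. So does $[u']$ if $|u'|\le|u|$, or if $|u'|\le|u|+T$ and $u'$ is not behind $u$.
\item If $r<k$, then for a uniform member of the class, the law of $\sigma$ is at most $k^{r+1}$ times the uniform law on $S_k$.
\item Let $D$ be a set of positions disjoint from $[zu]$ for $1\le|z|\le T$. The colorings with jumps in $D\cup[u]$ of any two members of a class correspond linearly and bijectively. The correspondence preserves $v$, $x^+|_{[u]}$, and $x^\pm$ outside the intervals $[zu]$ with $|z|<T$.
\item Let $q=\ell$. As $x$ runs through these colorings, the pairs $(v,y)$, where $y$ is any vector equal to $x^+$ on $[u]\setminus D$, form a space of defect at most $2\#D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The endpoints of $[0u']$ and $[1u']$ are found by counting the zeros and ones of $\epsilon$ up to the endpoints of $[u']$. These counts are unchanged unless $u'$ properly extends some $zu$ with $|z|<T$. Apply this successively to the proper suffixes of the word in question.

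(2) The rearrangements of $\epsilon$ correspond bijectively to the permutations $\sigma$ which are increasing on each block. The first return map of $\pi$ to $[u]$ is $\sigma$ composed with a fixed bijection, and $\pi$ is an $n$-cycle exactly when this map is a $k$-cycle. If we keep the present values of $\sigma$ on the $r$ inputs above, then $(k-r-1)!$ completions give a cycle. Finally, $k!/(k-r-1)!\le k^{r+1}$.

(3) Keep $x^+|_{[u]}$ and the outside colors. Recompute the other colors from $|z|=T$ down to $|z|=0$, using the new shuffles and the old affine maps. This preserves $v$ and the product of the reflections across each $[zu]$. Each of the affine maps, and each map undergone by a strand ending outside, is the product of the reflections over a final segment of $[0]$. This segment cuts none of the $[zu]$ with $1\le|z|<T$. Hence these maps are unchanged, and we obtain a coloring for the new word.

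(4) The Lorenz braid preserves $\alt$ and $\omega$. If all jumps lie in $[u]$, it follows that $\alt$, and then $\omega$, take the same values on $x^+|_{[u]}$ as on $x^-|_{[u]}=B_\sigma v$. Thus our space has an isotropic subspace of codimension at most $\#D$.
\end{proof}

\section{Random permutation braids}\label{s3}

In this section, $\F=\F_\ell$ for a fixed odd prime $\ell$, and $\sigma$ is uniform in $S_k$. We fix a subspace $\Lambda\subset\F^k\oplus\F^k$ of defect at most $M$. A \emph{solution} is a pair $(v,y)\in\Lambda$ with $y=B_\sigma v$. Implied constants depend only on $\ell$.

\subsection{Solutions which are constant on a third}

The essential feature of the next estimate is that it does not deteriorate as $M$ grows.

\begin{proposition}\label{third}
Let $M$ be sufficiently large and $k\ge M^6$. Let $X$ be the space of solutions which are constant on the last $\lceil k/3\rceil$ outputs. Then $\P(\dim X\ge D)\ll e^{-D}$. The same holds for the first $\lceil k/3\rceil$ outputs, and for the first or last $\lceil k/3\rceil$ inputs.
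\end{proposition}

\begin{proof}
The last sentence follows from the first assertion by the symmetries in Subsection \ref{s21}. In this proof, we number the outputs \emph{from the right}. Call $j$ a \emph{pivot} if some solution has $y_1=\dots=y_{j-1}=0\ne y_j$. Then $\dim X-1$ is at most the number of pivots greater than $k/3$.

\emph{Step 1: exposing the strands.} Let $\cF_j$ record which strand ends at each output greater than $j$. Given $\cF_j$, the other $j$ strands form a uniform permutation braid $\sigma_j$. They never pass under the exposed strands, and we may perform their mutual crossings last. Consider the $(v,y)\in\Lambda$ with $y_i=(B_\sigma v)_i$ for all $i>j$. Their restrictions $(v',y')$ to the remaining $j$ inputs and outputs form a space $\Lambda_j$ determined by $\cF_j$. The forms defining the two defects differ by a form of rank at most $2$, built from $\alt(v')-\alt(y')$ and the alternating sum of the exposed outputs. Hence $\Lambda_j$ has defect at most $M+2$.

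\emph{Step 2: sparse vectors.} Let $j\ge k/4$ and $I=(j-s,j]$ with $s\in\{M,M^2\}$. Put
\[C_I=\{v'\in\F^j\mid (v',y')\in\Lambda_j\text{ for some $y'$ supported in }I\}.\]
The rank of $\omega$ on $C_I$ is at most $M+2+s\le3s$. Given $\cF_j$, the strands ending in $I$ start at a uniform $s$-subset of the $j$ inputs. Let $N_I$ be the space of vectors in $C_I$ supported on this subset. A solution vanishing on the outputs $1,\dots,j-s$ also vanishes on the inputs of those strands, so it restricts to an element of $N_I$. Thus $I$ contains at most $\dim N_I$ pivots.

Suppose that the images of $j'$ basis vectors span a space of dimension $e$ in $\F^j/C_I$. Then $C_I$ has codimension $e$ in these coordinates, so that $j'-1-2e\le3s$. Choose $s'$ distinct basis vectors at random, where $s\le s'\le j/2$. Each depends on the previous ones modulo $C_I$ with conditional probability at most $12s'/j$. Hence they satisfy $i$ independent relations with probability at most $(12s'^2/j)^i$. In particular,
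\begin{equation}\label{null}
\P(\dim N_I\ge i\mid\cF_j)\le(48s^2/k)^i.
\end{equation}
Now let $s=M$ and $s'=\lfloor\sqrt{j/(24\ell)}\rfloor$. A random $s'$-set supports at most $2$ vectors of $C_I$ on average. A vector with at least three nonzero entries survives the passage to a random $s$-subset with probability at most $(s/s')^3$. Therefore, for $s=M$,
\begin{equation}\label{three}
\P(N_I\text{ has a vector with at least three nonzero entries}\mid\cF_j)\ll M^3k^{-3/2}.
\end{equation}

\emph{Step 3: matching the outputs.} Let $J=(j-M^2,j]$, condition on $\cF_j$, and cut $J$ into $M$ intervals $I$ of length $M$. Let $V_I$ be the space of $y'$ supported in $I$ with $\alt(y')=0$ and $(0,y')\in\Lambda_j$. Let $\mu_I$ be the rank of $\omega$ on $V_I$. The $V_I$ are mutually orthogonal, so $\sum_I\mu_I\le M+2$.

Suppose that $N_J$ is spanned by one vector $v'\neq0$. If $J$ contains a pivot, then
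\begin{equation}\label{match}
(v',B_{\sigma_j}v')\in\Lambda_j,
\end{equation}
and the pivot is the rightmost output of a strand in the support of $v'$. Condition on everything except the order of the strands ending in $I$. Suppose that $h\ge1$ strands of the support end in $I$, and none to the right of $I$. We claim that \eqref{match} has probability at most $h(\mu_I+2)/M$.

Choose one of the $h$ strands and an order of the other $M-1$ strands. Insert the chosen strand at a position $i$ to the right of the rest of the support, and let $y(i)$ be the output vector. Each move to the next position exchanges a nonzero color with the color $0$. Hence, for $i<i'$, the vector $y(i')-y(i)$ is supported in $[i,i']$, is nonzero at both ends, and has alternating sum zero. If $i_1<\dots<i_e$ all satisfy \eqref{match}, the $e-1$ successive differences lie in $V_I$. Two of them pair nontrivially exactly when they are consecutive. Their Gram matrix thus has rank at least $e-2$, so $e\le\mu_I+2$. The claim follows.

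If there is a pivot in $I$, then $v'$ restricts to a vector of $N_I$ with $h$ nonzero entries. We use the claim and \eqref{null} for $h\le2$, and \eqref{three} for $h\ge3$. This gives
\[\P(\dim N_J=1,\ J\text{ has a pivot}\mid\cF_j)
\ll\sum_I\Bigl(\frac{M^2}{k}\cdot\frac{\mu_I+2}{M}+\frac{M^3}{k^{3/2}}\Bigr)\ll\frac{M^2}{k}.\]

\emph{Step 4: conclusion.} The number $p_J$ of pivots in $J$ is determined by $\cF_{j-M^2}$. By Step 3, \eqref{null} and $k\ge M^6$, we have $\E(e^{p_J}\mid\cF_j)\le1+O(M^2/k)$. Covering $(k/3,k]$ by at most $k/M^2$ successive intervals $J$, we obtain $\E e^{\dim X}\ll1$.
\end{proof}

\subsection{Solutions with many changes}

\begin{proposition}\label{many}
Suppose that the projection of $\Lambda$ to the inputs has dimension at most $D$. Then the probability that some solution has at least $\kappa$ changes in $v$ or in $y$ is $O(\ell^De^{M-\kappa/100})$.
\end{proposition}

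\begin{proof}
We may assume $\kappa\ge8$. Fix one of the at most $\ell^D$ vectors $v$. Then $y$ must lie in a given coset of $C=\{y\mid(0,y)\in\Lambda\}$. Group the inputs, or the outputs, into consecutive triples, in one of three ways. If there are $\kappa$ changes, then one of these six groupings has $h\ge\kappa/6$ nonconstant triples.

Fix a grouping, and condition on $\sigma$ modulo permutations inside the triples. This determines which triples are nonconstant. Then $y$ is a fixed vector plus a sum of independent vectors $\xi_i\in V_i$ for $1\le i\le h$. Here $V_i$ is the plane of vectors supported on the $i$-th nonconstant triple with $\alt=0$, transported through the rest of the braid in the case of inputs. These planes are nondegenerate and mutually orthogonal.

One of the six braids on a nonconstant triple produces a vector with two changes. Adding or removing either crossing after it moves the vector in two independent directions. Hence $\xi_i$ lies on a given affine line with probability at most $5/6$. Since $\dim(C\cap\bigoplus V_i)\le h+M/2$, at least $(h-M/2)/2$ of the planes are not contained in the sum of $C$ and the preceding planes. Exposing the $\xi_i$ in reverse order, we see that $y$ lies in the given coset with probability at most $(5/6)^{(h-M/2)/2}\le e^{M-\kappa/100}$.
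\end{proof}

\section{Delocalization of colorings}\label{s4}

In this section, we prove Theorem \ref{B}. We take $w$ uniform in $\{0,1\}^{\Z/n\Z}$, and discard the exponentially small event that it is not primitive.

Put $\nu=\lfloor\log_2n\rfloor$. The \emph{level} of a word $u$ is $\nu-|u|$, so that a word of level $j$ occurs between $2^j$ and $2^{j+1}$ times on average. The \emph{distance} between two words is the least number of additions or deletions of a letter, at either end, leading from one to the other.

Fix an odd prime $\ell$ and an integer $c\ge0$. Let $e_1,e_2$ be words of level $c$ and put $E=[e_1]\cup[e_2]$. An \emph{admissible} coloring is an $\F_\ell$-coloring with jumps only in $E$. We work at a scale $\lambda\in\Z$ with $\lambda_0\le\lambda\le\lambda_*=\lceil40\log_2\nu\rceil$, where $\lambda_0$ is a large constant and $n$ is large in terms of $\lambda_0$. We put
\[m=\nu-\lambda,\quad t=\lambda^2,\quad b=\lambda^4,\quad a=10\lambda^4,\quad T=\lambda^5,\quad R=2^{\lambda/20}.\]
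Note that $2^T=n^{o(1)}$, and that $R\ge\nu^2$ for $\lambda=\lambda_*$. Let $\alpha_\lambda(x)$ be the proportion of words of level $a$ which are flat for $x$. Our first aim is to show that $\alpha_{\lambda_0}(x)$ is small for every nonconstant admissible $x$.

\subsection{Random words}\label{s41}

Let $u$ be a word of level between $0$ and $T$ with no period at most $\nu/2$. By the Chen--Stein theorem \cite[Theorems 1 and 2]{AGG}, $\#[u]$ is within $n^{-1/3}$ in total variation of a Poisson variable. For a random word of fixed level, the same theorem shows that its occurrences, marked by $s/n$ and by any fixed number of neighboring letters, are asymptotically a Poisson process with independent uniform marks. Two independent random words give asymptotically independent processes.

Call $u$ \emph{regular} if $\#[u]$ is within $10\%$ of its mean. A word as above of level at least $\lambda/4$ is regular except with probability $2^{-R}+n^{-1/3}$. For $\lambda=\lambda_*$, \emph{every} word of level at least $\lambda/4$ is regular except with probability $2^{-R}$. This follows from the Chernoff bound for partly dependent variables \cite{Jan}, since the mean is at least $R^5$ and each occurrence depends on fewer than $2\nu$ others.

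\begin{lemma}\label{occur}
Let $W_1,\dots,W_r$ be words of lengths $m'+t_1,\dots,m'+t_r$ with $t_j\ge1$ and total length less than $n$. The probability that they occur at points $s_1,\dots,s_r$ for which the arcs $[s_j,s_j+t_j)$ are disjoint is at most $\prod_j(n2^{-m'}+2r)2^{-t_j}$.
\end{lemma}

\begin{proof}
Let $\delta_j\ge t_j$ be the distance from $s_j$ to the next of these points. If $\delta_j\ge|W_j|$, record $s_j$ and test all letters of $W_j$. Otherwise record $\delta_j$ and the index of the next point, and test the first $\delta_j$ letters. The records determine all $s_j$, and no letter is tested twice. The sum over the records for $j$ is at most $n2^{-m'-t_j}+r\sum_{\delta\ge t_j}2^{-\delta}$.
\end{proof}

\subsection{Propagation of flatness}

\begin{definition}
Let $u_0$ and $d$ have levels $a$ and $b$. A \emph{route} from $u_0$ to $d$ is a sequence $u_0,\dots,u_j$ of words of levels in $[a,30a]$, with $j\le R$ and consecutive words at distance one, satisfying the following conditions.
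\begin{enumerate}
\item $u_j$ is a prefix of $d$.
\item For $u\in\{u_0,\dots,u_j,d\}$, none of $u,d,e_1,e_2$ is behind $u$.
\item $u_0$ is neither behind $d$ nor a prefix of $d$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{route}
Fix a route from $u_0$ to $d$. Outside an event of probability $O(R2^{-R})$, the following holds. Suppose that $\#E\le R$, and that $d$, the $u_i$, and their extensions by one letter are regular. Then every admissible coloring for which $u_0$ is flat has fewer than $R^5$ changes in each of $v[d]$ and $y[d]$.
\end{proposition}

\begin{proof}
Let $u\in\{u_0,\dots,u_j,d\}$, and let $k,r$ be as in Lemma \ref{resample}. If $r>R$, then there are $h=\lceil R/3\rceil$ disjoint pairs of occurrences of words $zu$ with $|z|=T$. By Lemma \ref{occur}, this has probability at most
$2^{Th}\bigl((2^{30a+1}+4h)2^{-T}\bigr)^{2h}\le2^{-R}$.
We may thus restrict to classes with $r\le R$, $\#E\le R$, and $u,d$ regular. In such a class, the bounds of Section \ref{s3} apply with a loss of $k^{R+1}\le2^{31a(R+1)}$.

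Let $X$ be the space of $\F_\ell$-colorings with jumps in $D=E\cup[d]$ for which $u_0$ is flat. Let $X_i$ be the subspace on which $u_0,\dots,u_i$ are flat. If $u_{i+1}$ extends $u_i$, then $X_{i+1}=X_i$ by Lemma \ref{nest}. Otherwise, resample $u=u_{i+1}$. The space in Lemma \ref{resample} (4) depends only on the class, and has defect at most $M=2^{b+4}$, where $M^6\le k$. Each $x\in X_i$ gives a solution $(v,y[u])$ which is constant on an initial or final third of the inputs or of the outputs. By Proposition \ref{third}, these solutions span at most $R^2$ dimensions, except with probability $O(k^{R+1}e^{-R^2})=O(2^{-R})$. Then $\dim X_i/X_{i+1}\le R^2$.

Since $d$ is flat on $X_j$, we conclude that
\begin{equation}\label{small}
\dim\{y[d]\mid x\in X\}\le R^3+1.
\end{equation}
Now resample $d$. Let $\Lambda$ be the space of pairs in Lemma \ref{resample} (4), with $D=E$, coming from $x\in X$. It depends only on the class, and has defect at most $2R$. The inequality \eqref{small} says that its projection to the inputs has dimension at most $R^3+1$, so it is a property of the class. In each class with this property, we apply Proposition \ref{many} with $\kappa=R^4$. Except with probability $O(2^{-R})$, all solutions have fewer than $R^4$ changes on each side. Passing from $v$ to $v[d]$ adds at most $2R$ changes.
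\end{proof}

\subsection{Thin words}

In this subsection, we show that a coloring with few changes forces an improbable pattern of repetitions in $w$.

Let $W=W_0\cdots W_{m+p-1}$ be a word. We call $p$ its \emph{span}, and $W_i\cdots W_{i+m-1}$ its \emph{window} at time $i$, for $0\le i\le p$. Windows have level $\lambda$. We call $W$ \emph{simple} if the windows at times $0,\dots,p-1$ are distinct. For $J=[i,i')\subset[0,p)$, put $W_J=W_i\cdots W_{i'+m-1}$.

\begin{definition}
The interval $J$ is \emph{tight} if $W_J$ occurs at least twice in $w$, or if $W_J$ occurs in $w$ and either its first $|J|$ letters or its last $|J|$ letters are all equal. The word $W$ is \emph{thin} if there are at most $4p/t$ disjoint tight intervals of total length at least $0.99p$.
\end{definition}

Subintervals of tight intervals are tight. Given an admissible coloring, we call a word $g$ of level $\lambda$ \emph{tame} if every word $u$ within distance $3b$ of $g$ has the following properties: $[u]\cap E=\emptyset$; if its level is at least $\lambda/4$, then it occurs in $w$; and if its level is $b$, then $v[u]$ and $y[u]$ have fewer than $R^5=2^{\lambda/4}$ changes.

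\begin{lemma}\label{step}
Let $g$ be tame and nonflat, and let $u$ be its prefix of level $\lambda+t$. Then $zu$ is nonflat for some $z$ with $|z|=t$. If this $z$ is unique, then at most three disjoint tight intervals of $W=zg$ cover a length of at least $t-1$.
\end{lemma}

\begin{proof}
Let $u'$ be a word of level $\lambda+h$ within distance $2t$ of $g$, where $0\le h\le t$. Since $y[u']$ has fewer than $2^{\lambda/4}$ changes, $u'$ has a flat right extension of level $h+\lfloor\lambda/2\rfloor$. Its interval meets every block of depth $h+2$. So Lemma \ref{layers} applies to the blocks of depth $h$ of $u'$, whenever at most one of them is nonflat. Taking $u'=u$ gives the first assertion.

Suppose that $z$ is unique. If all letters of $z$ are equal, put $z'=z$. Otherwise write $z=z''z'$, where $z'$ is the final run of $z$ with one letter removed, so that $z''$ ends in two different letters. By Lemma \ref{layers}, $\tilde zu$ is flat for every $\tilde z\ne z'$ of length $|z'|$, since its strands are all upper or all lower.

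Let $u_1$ be the prefix of $g$ of level $\lambda+|z'|$. It is nonflat, and all its blocks of depth $|z'|$ other than $z'$ are flat. Hence $g_1=z'u_1$ is nonflat. The block $z'$ is the first or the last one, so Lemma \ref{layers} (1) with $J=[g]$ shows that $z'g$ occurs. Thus $[t-|z'|,t)$ is tight or empty. If $z'=z$, we are done.

Put $h=|z''|$ and apply Lemma \ref{layers} to $z'u$ with $Z=z''$. The strands preceded by $00$ are upper, and those preceded by $11$ are lower. By the first paragraph, the interval of every right extension of $z'u$ of level $\lambda$ contains a constant subinterval with strands of both kinds. By (2), $[g_1]$ contains a strand of $Z$, that is, $z''g_1$ occurs.

Let $s$ be the minimum of $h$ and the length of the final run of $g_1$. Then $[h-s,h)$ is tight. If $s<h$, let $g'$ be $g_1$ with its last $s+1$ letters removed. These letters are not all equal, so $g_1$ is neither the first nor the last right extension of $g'$ of level $\lambda$. By (3), $[g']$ contains two strands of $Z$. Hence $z''g'$ occurs twice, and $[0,h-s-1)$ is tight or empty.
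\end{proof}

\begin{proposition}\label{chain}
Starting from a nonflat word of level $\lambda$, we can add $t$ letters at a time on the left, keeping the first window nonflat, for as long as this window is tame. We can do the same on the right. This can be done so that every subword of span at least $b$ of the resulting word is thin.
\end{proposition}

\begin{proof}
On the left, we use Lemma \ref{step}. Call a step \emph{branching} if $z$ is not unique. We make the choices in groups of $\lfloor b/(2t)\rfloor$ steps. Let $d$ be the prefix of level $b$ of the first window at the start of a group. If the word $\zeta$ has been added since then, define the weight to be the number of changes of $v[\zeta d]$.

The current word $u$ extends $\zeta d$, so every possible choice of $z$ has positive weight. By Lemma \ref{nest}, the weights of the choices add up to at most the current weight. We choose one of least weight. Each branching step then at least halves the weight, so a group has at most $\lambda/4$ branching steps.

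On the right, we argue in the same way, exchanging inputs and outputs by the rotation symmetry. The definitions of tame and tight are symmetric. In a subword of span $p\ge b$, the tight intervals of the nonbranching steps number at most $4p/t$. They miss a length $O(p/t+\lambda tp/b)=O(p/\lambda)$.
\end{proof}

\begin{proposition}\label{count}
Let $b\le p\le\min(5m,2^\lambda)$. The expected number of thin simple words of span $p$ is at most
\begin{enumerate}
\item $2^{m-p/3}$ in total;
\item $2^{-p/3}$ if the first and last windows are required to be equal;
\item $(\#\cZ)^22^{-p/6}$ if they are required to lie in a given set $\cZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are $2^{O(p/\lambda)}$ ways to choose the intervals and the reason for which each is tight. Let $p_2,p_l,p_r$ be the total lengths for the three reasons, so that $p_2+p_l+p_r\ge0.99p$. As $W$ is simple, the required occurrences satisfy the disjointness condition of Lemma \ref{occur}. They have probability at most $2^{-2p_2-p_l-p_r+O(p/\lambda)}$.

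The runs prescribed by the second reason occupy disjoint positions in $[0,p)$, and those prescribed by the third occupy disjoint positions in $[m,m+p)$. So there are at most $2^{m+p-\max(p_l,p_r)+4p/t}$ words $W$. In case (2) the factor $2^m$ is absent, since any $p$ consecutive letters determine $W$. Now
\[2p_2+p_l+p_r+\max(p_l,p_r)\ge\tfrac32\cdot0.99p\]
gives (1) and (2). In case (3) there are at most $(\#\cZ)^22^{\max(0,p-m)}\le(\#\cZ)^22^{0.8p}$ words, which suffices.
\end{proof}

\subsection{From one scale to the next}

\begin{proposition}\label{local}
For $\lambda_0\le\lambda<\lambda_*$ there is a random variable $\beta_\lambda\ge0$ with $\E(\beta_\lambda1_{\#E\le R})\le2^{-\lambda}$ such that $\alpha_\lambda(x)\le\alpha_{\lambda+1}(x)+\beta_\lambda$ for all admissible $x$.
\end{proposition}

\begin{proof}
Put $a'=10(\lambda+1)^4\le2a$. Independently of $w$, choose a uniform word $U$ of level $30a$ and a uniform letter $\varepsilon$, and let $\bar\varepsilon$ be the other letter. Add independent uniform letters to form
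\[u_0=z_0U\varepsilon\eta_0,\qquad u^*=zU\bar\varepsilon\eta,\qquad|\eta_0|=|\eta|=14a,\]
of levels $a$ and $a'$. Each of them is uniformly distributed. It suffices to find an event of probability at most $2^{-\lambda}$ outside which, if $\#E\le R$, flatness of $u_0$ implies flatness of $u^*$ for every admissible $x$. We then let $\beta_\lambda$ be its conditional probability given $w$.

Except with probability $n^{-1/3}$, the word $U$ has no period at most $\nu/2$, and shares no subword of length $\lfloor\nu/2\rfloor$ with $e_1$ or $e_2$. Let $d=z'U\bar\varepsilon\eta'$ have level $b$, with $|\eta'|\ge a$. Starting from $u_0$, delete $z_0$ and $\eta_0$, add $z'$, and delete $\varepsilon$, one letter at a time. This is a route to $d$. Indeed, two copies of $U$ cannot overlap with a small nonzero shift, and with shift zero the letters $\varepsilon$ and $\bar\varepsilon$ disagree.

At most $2^{31a}$ words of nonnegative level contain $U$. Hence, except with probability $O(2^{31a}(R2^{-R}+n^{-1/3}))$, all those of level at least $\lambda/4$ are regular, and Proposition \ref{route} holds for all these routes.

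Suppose now that $u_0$ is flat and $u^*$ is not. By Lemma \ref{fill}, $u^*$ lies in a nonflat word of level $\lambda$. Extend it by $9a$ letters on the left using Proposition \ref{chain}. This is possible, because every word within distance $3b$ of a window contains $U\bar\varepsilon$ followed by at least $a$ letters, so that all windows are tame. The resulting word is thin, and it is simple since $U$ has no small period. Its last window contains $u^*$. By Proposition \ref{count} (1), such a word exists with probability at most $2^{m-3a}\cdot(2a+1)2^{a'-\nu}\le2^{-a}$. The exceptional probabilities add up to less than $2^{-\lambda}$.
\end{proof}

\subsection{The largest scale}

\begin{proposition}\label{global}
Let $\lambda=\lambda_*$, and let $u_0,e_1,e_2$ be independent uniform words of levels $a,c,c$. With probability $1-o(1)$, every admissible coloring for which $u_0$ is flat is constant.
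\end{proposition}

\begin{proof}
\emph{Step 1: routes.} For a word $d$ of level $b$, let $d'$ be its prefix of level $a$ with the last letter changed. Slide from $u_0$ to $d'$ through the subwords of $d'u_0$, alternately deleting a letter on the right and adding one on the left. Finally delete the changed letter.

If this is not a route, then one of $O(\nu T)$ equalities holds between subwords of length at least $\nu-3T$ of $d$, $d'u_0$, $e_1$, $e_2$. An equality between corresponding positions of $d$ and $d'$ would involve the changed letter, and so is impossible. For a uniform $d$, each of the others has probability at most $2^{3T-\nu}$. Thus, for all but a proportion $o(1)$ of the triples $(u_0,e_1,e_2)$, at most $2^{5T}$ words $d$ have no route.

Fix such a triple, and put $h=\lfloor\nu/10\rfloor$. We may also assume that
\begin{equation}\label{generic}
\text{the subwords of $e_1,e_2$ of length $\lfloor\nu/4\rfloor$ at offsets $0,\dots,2h$ are all distinct.}
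\end{equation}
Let $\cZ$ be the set of words of level $\lambda$ within distance $T$ of a word $d$ with no route, of $e_1$ or $e_2$, or of a word of level $\lambda$ with period less than $b$. It does not depend on $w$, and $\#\cZ\le2^{10T}$.

Let $x$ be admissible with $u_0$ flat. The exceptional events below do not depend on $x$. Since $R\ge\nu^2$, with probability $1-o(1)$ we have $\#E\le R$, all words of level at least $\lambda/4$ are regular, and Proposition \ref{route} holds for all our routes. Then every word of level $\lambda$ outside $\cZ$ is tame.

\emph{Step 2: locating the changes.} By Proposition \ref{count}, we may assume that there is no thin simple word of span $p\le5m$ of any of the following kinds: $p\ge4m$; $p\ge b$ with equal end windows; $p\ge200T$ with both end windows in $\cZ$.

Let $g\notin\cZ$ be nonflat of level $\lambda$. Extend it by Proposition \ref{chain} on each side until the end window on that side lies in $\cZ$, stopping in any case once the span reaches $4m$. Every window is within distance $2t$ of a word outside $\cZ$, so it has no period less than $b$. A closest pair of equal windows would therefore bound a word of the second kind. Hence our word is simple. It follows that its span is less than $4m$, that both end windows lie in $\cZ$, and that its span is less than $200T$. Thus every nonflat word of level $\lambda$ lies in the set $\cZ'$ of words of that level within distance $400T$ of $\cZ$.

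Consider a change of $x^-$, and let $u$ be the common prefix of its two futures, truncated to length $m$. By Lemma \ref{fill}, $u$ is a subword of an element of $\cZ'$. The first $m$ letters of the two futures are $u$ itself, or else $u01\cdots1$ and $u10\cdots0$. So they lie in a set $\cZ''$ of $n^{o(1)}$ words which does not depend on $w$. In particular, $x^-$ has $n^{o(1)}$ changes. The probability that two points $s-h$ and $s$ both have futures beginning in $\cZ''$ is at most $(\#\cZ'')^2n2^{-m-h}=o(1)$. We may therefore assume that
\begin{equation}\label{never}
\text{there is no point $s$ such that both $s$ and $s-h$ are endpoints of changes of $x^-$.}
\end{equation}

\emph{Step 3: there are no changes.} Suppose that $x$ is nonconstant. We first find a nonflat word $g$ of level at most $\lambda+1$. If there are no jumps, apply Lemma \ref{fill} to the empty word. Otherwise take a word of level $\lambda$ whose interval contains a jump. This interval also contains a point outside $E$, so $x^-$ or $x^+$ is nonconstant on it. In the latter case, delete the first letter and use Lemma \ref{nest}.

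Suppose that the first $\lfloor\nu/2\rfloor$ letters of $g$ occur in some $e_i$ at an offset in $[1,h]$. Then delete the first $h$ letters of $g$, one at a time. By \eqref{generic}, none of the intervals on the way meets $E$, so the word stays nonflat. Again by \eqref{generic}, the new word no longer has the property just supposed.

Let $u$ be the prefix of $g$ of level $3h$. It is nonflat, and there is no jump in $[zu]$ for $1\le|z|\le h$. Since there are $n^{o(1)}$ changes, $u$ has a flat right extension of level $2h$. Its interval meets every block of depth $h$. Enlarge it to a maximal interval on which $y[u]$ is constant, and let $s\in[u]$ be an adjacent point of a different color. Let $z$ be the block of depth $h$ containing $s$. The neighbor of $s$ in this block, on the side of the constant interval, lies in that interval. By \eqref{block} and Lemma \ref{nest}, these two strands have different colors in $y[zu]$. This contradicts \eqref{never}.
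\end{proof}

By Proposition \ref{global} and Markov's inequality, the maximum of $\alpha_{\lambda_*}(x)$ over nonconstant admissible $x$ tends to $0$ in probability. We add up the inequalities of Proposition \ref{local}, noting that $\P(\#E>R)\le2^{c+2}/R$, and obtain the following.

\begin{theorem}\label{deloc}
Let $\delta>0$, let $\lambda_0$ be large in terms of $\ell,c,\delta$, and let $e_1,e_2$ be uniform. For large $n$, with probability at least $1-\delta$, every nonconstant admissible coloring has $\alpha_{\lambda_0}(x)\le\delta$.
\end{theorem}

The same holds for colors in $\Z/q\Z$. Indeed, after subtracting one of its colors, a nonconstant coloring has a nonconstant multiple of prime order, which is flat wherever the original one is.

\subsection{Equidistribution at the sites}

\begin{proof}[Proof of Theorem \ref{B}]
We first treat all nonconstant colorings with jumps in $E$, for fixed $c$ and uniform $e_1,e_2$. Let $\delta>0$ be small. Take $\lambda_0$ as in Theorem \ref{deloc}, and put $a=10\lambda_0^4$. By Subsection \ref{s41}, we may assume that, with probability $1-O(\delta)$, the irregular words of level $a$ account for at most a proportion $\delta$ of the words and of the points. Call a position in a vector \emph{quiet} if it begins $2^{a+3}$ equal entries. In $x^-$, such a stretch meets the interval of a flat or irregular word of level $a$. So, with probability $1-O(\delta)$, each of our colorings has $O(\delta n)$ quiet positions.

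Choose constants $h$, $B$, $a^*$, each large in terms of the previous data. Let $u$ be a uniform word of level $a^*$ and $k=\#[u]$. By Subsection \ref{s41}, we may regard the $Bh$ letters preceding its points as independent and uniform. Fix \emph{any} $y\in(\Z/q\Z)^k$. For each block $z$, formula \eqref{block} defines a vector $y^z$. If $y=y[u]$ and no jumps intervene, then $y^z$ is an affine image of $y[zu]$.

For $0\le j<B$, let $\Gamma_j$ be the number of quiet positions in all $y^z$ with $|z|=jh$. Let $\Phi_j$ be the sum of $\cos(2\pi(\xi-\zeta)/q)$ over the adjacent entries $\xi,\zeta$ of all $y^z$ with $|z|=(j+1)h-1$, restricted to the pairs whose next preceding letters differ. Write $\E_j$ for expectation given the first $jh$ letters of the pasts. We claim that
\begin{equation}\label{mean}
|\E_j\Phi_j|\le O(\delta k)+2\Gamma_j.
\end{equation}

The entries of each vector $y'$ at depth $jh$ are distributed independently among $Q=2^{h-1}$ new blocks. Condition on the block of the $i$-th entry, and on the next entry $i'$ in that block, if there is one. Each entry between them lies in an earlier block independently, with a common probability $\theta$. The cases $\theta\notin[\delta,1-\delta]$ and $i'-i<\delta Q$ have probability $O(\delta)$. By double counting for each value of $i'-i$, the expected number of $i$, over all $y'$, for which more than half of the positions in between are quiet is at most $2\Gamma_j$.

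In the remaining cases, there are $\gg\delta Q/2^a$ disjoint changes between $i$ and $i'$. By \eqref{block}, the new difference is $\pm(y'_i-\rho_{y'_{j_1}}\cdots\rho_{y'_{j_r}}(y'_{i'}))$, where $j_1,\dots,j_r$ are the intermediate entries in earlier blocks. Condition on how many of them lie in each of these changes, and on the others. Each change containing exactly one of them contributes an independent fair choice between two distinct summands. Hence the expected cosine is exponentially small in $Q$, and is at most $\delta$ in absolute value for large $h$. The condition on the next letters is an independent fair coin. This proves \eqref{mean}.

Changing the $h$ new letters of one point changes $\Phi_j$ by $O(Q)$. The bounded differences inequality \cite{McD} gives $\E_j\exp(\tau(\Phi_j-\E_j\Phi_j))\le\exp(O(\tau^2Q^2k))$ for real $\tau$. Therefore, for large $B$,
\[\P\Bigl(\Bigl|\sum_{j<B}(\Phi_j-\E_j\Phi_j)\Bigr|>\delta Bk\Bigr)\le2(2q)^{-k}.\]
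Except with probability $2^{1-k}$, we thus have $|\sum_j\Phi_j|\le O(\delta Bk)+2\sum_j\Gamma_j$ for \emph{all} $y$ at once.

For large $a^*$, the words $u$ for which this fails, or for which a point of $E$ intervenes, contain at most $\delta n$ points with probability $1-O(\delta)$. We take $y=y[u]$ and sum over the other words $u$. For each $j$, the $\Gamma_j$ add up to $O(\delta n)$. The $\Phi_j$ add up to the sum in Theorem \ref{B}, up to $O(\delta n)$ terms from the discarded words and at most $2^{Bh-a^*}n\le\delta n$ sites lying across two intervals. Dividing by $B$, we see that this sum is $O(\delta n)$. As $\delta$ is arbitrary, its largest absolute value over our colorings is $o(n)$ in probability.

Finally, let $c$ be large. With high probability, all but an arbitrarily small proportion of the sites lie inside an interval $[e]$ of level $c$ with at most $2^{c+2}$ points. Each pair $(e_1,e_2)$ accounts for a bounded number of pairs of such sites, and only $o(n^2)$ pairs $(e_1,e_2)$ are exceptional. The theorem follows.
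\end{proof}

\section{The homology of the double branched cover}\label{s5}

In this section, we prove Theorem \ref{A} by constructing an exchangeable pair of modular knots. The words ``almost all'' mean all but a proportion $o(1)$ as $n\to\infty$.

\subsection{Switching}

To \emph{switch} a site $(i,i+1)$ is to exchange $\epsilon_i$ and $\epsilon_{i+1}$. This multiplies $\pi$ by a transposition, and adds or removes a crossing at the end of the Lorenz braid. Fix an even integer $N$. Let $\mathcal T_N$ be the set of pairs $(\gamma,S)$, where $\gamma\in\mathcal P_n$ and $S$ is an ordered $N$-tuple of disjoint sites whose switching gives an $n$-cycle. We write $\gamma^S\in\mathcal P_n$ for the result. The map $(\gamma,S)\mapsto(\gamma^S,S)$ is an involution of $\mathcal T_N$.

\begin{lemma}\label{pair}
For almost all $\gamma$, there are $(1/2+o(1))n$ sites, and a uniform $N$-tuple $S$ of sites has $(\gamma,S)\in\mathcal T_N$ with probability $1/(N+1)+o(1)$. For a uniform element of $\mathcal T_N$, the common law of $\gamma$ and $\gamma^S$ is within $o(1)$ of the uniform law in total variation.
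\end{lemma}

\begin{proof}
Apply the Poisson approximation of Subsection \ref{s41} to one and to two random words of a large fixed level. The first and second moments show that there are $(1/2+o(1))n$ sites, and that the pairs $(s/n,s'/n)$ formed by their two points equidistribute in $(\mathbb R/\Z)^2$, in probability. So the $2N$ points of $S$ form an asymptotically uniform chord diagram. The product of a cycle with the $N$ transpositions of a chord diagram is a cycle exactly when the corresponding gluing of a $2N$-gon has one vertex. By Harer--Zagier \cite{HZ}, this holds for a proportion $1/(N+1)$ of the diagrams. The last assertion follows, as no $\gamma$ has more than $n^N$ tuples.
\end{proof}

\subsection{A presentation matrix}

Fix $\gamma$, and present $\Sigma_\gamma$ by integral surgery on a link with linking matrix $A$. The short arc joining the two strands of a site $i$ lifts to a knot $c_i\subset\Sigma_\gamma$. From now on a site comes with an orientation of $c_i$, and random sites have random orientations. By the Montesinos trick \cite{Mon}, switching the site is an integral surgery on $c_i$. Hence $H(\gamma^S)$ is the cokernel of the symmetric matrix
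\begin{equation}\label{border}
\begin{pmatrix}A&X\\X^{\mathsf T}&Y\end{pmatrix},\qquad X=(X_i)_{i\in S},\quad Y=(Y_{ij})_{i,j\in S}.
\end{equation}
Here $X_i$ lists the linking numbers of $c_i$ with the surgery link, $Y_{ij}$ is the linking number of $c_i$ and $c_j$ in the surgery diagram, and $Y_{ii}$ is the framing. Overlapping pairs of sites are negligible, and we ignore them.

We reduce modulo an odd number $q$, and put $H_q=H(\gamma)/qH(\gamma)=\cok A$. The class of $c_i$ in $H_q$ is that of $X_i$. Choose a representative of each class, and choose vectors $f_i$ such that $X_i-Af_i$ is the chosen representative. Row and column operations replace $X_i$ by this representative, and $Y_{ij}$ by
\[Y'_{ij}=Y_{ij}-f_i\cdot X_j-f_j\cdot X_i+f_i\cdot Af_j.\]

Let $\varphi\colon H_1(\Sigma_\gamma-c_i-c_j)\to\Z/q\Z$ be a nonzero homomorphism. This space is a double branched cover of $S^3$ minus two balls. As $q$ is odd, the deck transformation sends $\varphi$ to $-\varphi$. So $\varphi$ extends to a dihedral representation sending meridians to reflections. This gives a nonconstant coloring $x$ with jumps only at the two sites. The curve $c_l$ is a lift of the product of two adjacent meridians, so after multiplying $x$ by $2$ we have $\varphi(c_l)=\pm(x_l-x_{l+1})$. Put $\mathbf e(\xi)=\exp(2\pi\sqrt{-1}\,\xi/q)$. Theorem \ref{B} says that, for almost all $\gamma$ and almost all $(i,j)$,
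\begin{equation}\label{char}
\E_l\,\mathbf e(\varphi(c_l))=o(1)\quad\text{uniformly in }\varphi\ne0.
\end{equation}
In particular, the classes of the $c_l$ equidistribute in every quotient of $H_q$ of bounded order.

\begin{proposition}\label{tight}
The order of $H_q$ is bounded in probability.
\end{proposition}

\begin{proof}
It suffices to bound $r(\gamma)=\dim H_\ell$ for each prime $\ell\mid q$. Take $(\gamma,S)$ uniform in $\mathcal T_2$. If the classes of the two sites are independent in $H_\ell$, the kernel of \eqref{border} modulo $\ell$ consists of the $(f,0)$ with $Af=0$ and $X^{\mathsf T}f=0$. Hence $r(\gamma^S)=r(\gamma)-2$.

Fix $r_0$ and put $\eta=3(\ell+1)\ell^{-r_0}$. By \eqref{char} and Lemma \ref{pair}, the probability that $r(\gamma)\ge r_0$ and the classes are dependent is at most $\eta+o(1)$. Using the involution, we obtain
\begin{align*}
\P(r(\gamma)\ge r_0+2)&\le\eta+\P(r(\gamma^S)=r(\gamma)-2\ge r_0)+o(1)\\
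&=\eta+\P(r(\gamma)=r(\gamma^S)-2\ge r_0)+o(1)\le2\eta+o(1).\qedhere
\end{align*}
\end{proof}

The next step is the standard Cauchy--Schwarz argument for quasirandom graphs \cite{CGW}.

\begin{proposition}\label{quasi}
Fix $C$ and $N$. The following holds for all but $o(\#\mathcal P_n)$ classes $\gamma$ with $|H_q|\le C$. Let $S$ be uniform subject to $(\gamma,S)\in\mathcal T_N$. Then the entries of $Y'$ above the diagonal are asymptotically uniform and independent, and independent of the diagonal and of the classes of the sites. These classes generate $H_q$ except with probability $C(N+1)3^{-N}+o(1)$.
\end{proposition}

\begin{proof}
If $i$ and $j$ have the same class, then
\[Y'_{il}-Y'_{jl}=Y_{il}-Y_{jl}+(f_j-f_i)\cdot X_l=\varphi(c_l),\]
where $\varphi$ takes the values $f_j-f_i$ on the meridians of the surgery link, and $1,-1$ on those of $c_i,c_j$. It is a homomorphism because $A(f_j-f_i)+X_i-X_j=0$. We apply \eqref{char} to $\xi\varphi$ for $\xi\ne0$. The Cauchy--Schwarz inequality in $l$, with $i$ restricted to one class at a time, gives
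\[\E_{i,l}\,F(i)F'(l)\,\mathbf e(\xi Y'_{il})=o(1)\]
uniformly for functions $F,F'$ bounded by $1$.

Take $N$ independent uniform sites, and a nontrivial character of the entries above the diagonal. Choose an entry on which it depends, and fix the other $N-2$ sites. The estimate shows that these entries are asymptotically uniform and independent of any labels of the individual sites taking boundedly many values.

We label a site by its class, by $Y'_{ii}$, and by the location of its two points among $J$ equal arcs of $\Z/n\Z$. The labels determine whether $(\gamma,S)\in\mathcal T_N$, except with probability $O(N^2/J)+o(1)$. As $J$ is arbitrary, the conclusion survives the conditioning. Finally, a nonzero character of $H_q$ vanishes on $N$ independent sites with probability at most $3^{-N}+o(1)$. The last assertion follows from Lemma \ref{pair}.
\end{proof}

\subsection{Bordered random matrices}

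Let $P$ be the set of primes dividing $q$. Let $\mu_q$ be the law of $G/qG$, where $G$ has the law on the right-hand side of Theorem \ref{A}. We use the following solution of the moment problem.

\begin{proposition}[{Wood \cite[Theorem 8.3 and Section 9]{Woo}}]\label{wood}
Let $G_N$ be random finite abelian groups killed by $q$. If $\E\#\Sur(G_N,G)\to|\wedge^2G|$ for every finite abelian group $G$ killed by $q$, then $\P(G_N\cong G)\to\mu_q(G)$ for every such $G$.
\end{proposition}

\begin{proposition}\label{matrix}
Consider the matrix \eqref{border} over $\Z/q\Z$, where $A$, $X$ and the diagonal of $Y$ are fixed, $|\cok A|\le C$, and the $N$ columns of $X$ generate $\cok A$. Let the entries of $Y$ above the diagonal be independent and uniform. As $N\to\infty$, the law of its cokernel tends to $\mu_q$, uniformly in the fixed data.
\end{proposition}

\begin{proof}
We compute the moments, following the Fourier method of \cite{Woo}. Let $G\neq0$, and let $d$ be the size of $A$. A surjection from the cokernel to $G$ is a pair $(f,g)\in G^d\times G^N$ whose entries generate $G$, with
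\[Af+Xg=0,\qquad Yg=-X^{\mathsf T}f.\]
Since $(A\ X)$ has a right inverse, the first equation has $|G|^N$ solutions. Each $g$ occurs in $O_{C,G}(1)$ of them.

Suppose first that the diagonal of $Y$ is uniform too. If the entries of $g$ lie in a subgroup $G'$, the two equations give $(A\ X)^{\mathsf T}f\equiv0$, and hence $f\equiv0$, modulo $G'$. So we need only consider the $g$ which generate $G$, and this removes $o(|G|^N)$ solutions. For such $g$, the vector $Yg$ is uniform on
\[\Bigl\{g'\in G^N\Bigm|\sum_ig_i\wedge g'_i=0\Bigr\},\]
a subgroup of index $|\wedge^2G|$. To see this, change the basis so that $g$ consists of generators of cyclic summands of orders $q_1,\dots,q_s$, followed by zeros. The image of $Y\mapsto Yg$ lies in the displayed subgroup, and has index $\prod_{i<j}\gcd(q_i,q_j)=|\wedge^2G|$. The vector $X^{\mathsf T}f$ lies in this subgroup, because
$\sum_ig_i\wedge(X^{\mathsf T}f)_i=-\sum_j(Af)_j\wedge f_j=0$.
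Hence the moment is $|\wedge^2G|+o(1)$.

Now fix the diagonal, and expand the indicator of the second equation in characters $\chi\in\widehat G^N$. Each term is at most $|G|^{-N}$ in absolute value. Give $G\oplus\widehat G$ the perfect symmetric pairing $\langle(g,\chi),(g',\chi')\rangle=\chi(g')\chi'(g)$. The mean of a term vanishes unless the $N$ elements $(g_i,\chi_i)$ are pairwise orthogonal. It does not depend on the diagonal if they are all isotropic.

In the remaining terms, the nonisotropic elements are distinct, so there are at most $|G|^2$ of them. The isotropic ones span a subgroup properly contained in its orthogonal complement, which therefore has order less than $|G|$. So there are $O_{C,G}(N^{|G|^2}(|G|-1)^N)$ such triples $(f,g,\chi)$, and they contribute $o(1)$. Proposition \ref{wood}, applied to an arbitrary sequence of the fixed data, completes the proof.
\end{proof}

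\subsection{The Cohen--Lenstra law}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $P\neq\emptyset$. Put $q=|G|\prod_{\ell\in P}\ell$, so that $H(\gamma)_P\cong G$ if and only if $H_q\cong G$, and $\mu_q(G)$ is the asserted limit. Let $\delta>0$. By Proposition \ref{tight}, there is $C$ with $\P(|H_q|>C)\le\delta$ for large $n$. Choose an even $N$ so large that $C(N+1)3^{-N}\le\delta$, and that the probability of $G$ in Proposition \ref{matrix} is within $\delta$ of $\mu_q(G)$.

Take $(\gamma,S)$ uniform in $\mathcal T_N$. We condition on $\gamma$, the classes of the sites, and the diagonal of $Y'$. By Propositions \ref{quasi} and \ref{matrix},
\[\P\bigl(H(\gamma^S)/qH(\gamma^S)\cong G\bigr)=\mu_q(G)+O(\delta)+o(1).\]
By Lemma \ref{pair}, $\gamma^S$ is asymptotically uniform in $\mathcal P_n$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Miscellaneous}\label{s6}

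We close with some remarks and further problems.

\subsection{Determinants}

Since $\prod_\ell(1-\ell^{-1})=0$, letting $P$ grow in Theorem \ref{A} shows that the modular knots with any given determinant have density zero. It also shows that the upper density of those with cyclic $H(\gamma)$ is at most $\prod_{\ell\ne2}\prod_{i\ge1}(1-\ell^{-2i-1})$; compare \cite{Woo}. Equality would require control of primes growing with $n$, which we do not have.

\subsection{Further problems}

\subsubsection{The trace ordering}
The results of \cite{Sar,Moz} order modular knots by their traces, while \cite{Uek2} treats both the trace and the word length. We have treated only the word length, which our resampling preserves exactly. We expect the same law for the trace ordering. The estimates of Section \ref{s3} do not depend on the ordering, but Sections \ref{s4} and \ref{s5} would have to be adapted to the cusp.

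\subsubsection{Moments and other covers}
We proved convergence in distribution. We did not prove that the mean of $\#\Sur(H(\gamma),G)$ tends to $|\wedge^2G|$, since rare knots might contribute to it. It would also be interesting to treat cyclic covers of higher degree, the linking form of $\Sigma_\gamma$, and the nonabelian quotients of $\pi_1(\Sigma_\gamma)$, for which \cite{SW} suggests a model.

\subsubsection{Triangle groups}
The modular knots of \cite{MU} around a torus knot lie in a lens space and in its universal cover $S^3$. We ask whether Theorem \ref{A} holds for them, at least at the primes not dividing the order of the homology of the lens space.

\end{document}
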